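\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title{Algebraization and Approximation at Weakly Proregular Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{conv}[equation]{Convention}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\mathrm{L}}}
\newcommand{\wh}[1]{\widehat{#1}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\step}[1]{\medskip\noindent #1}

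\begin{document}

\begin{abstract}
Over a non-noetherian ring, completion can destroy flatness, and one works
instead with adic (or complete) flatness. We prove that every derived complete
adically flat complex, ring or prism is the derived completion of a flat module,
ring or $\delta$-ring. We then show that an ideal is weakly proregular if and
only if, after every flat base change, all flat adic systems are algebraizable.

As an application, Elkik's approximation theorem and her algebraization theorem
for modules are extended to all henselian pairs with weakly proregular ideal.
We also show that the Govorov--Lazard theorem can fail for flat contramodules
over a $p$-adically complete ring. This answers a question of Positselski.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A finitely generated ideal $\a$ in a commutative ring $A$ is {\em weakly
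proregular} (WPR) if the negative Koszul cohomologies of the powers of its
generators form pro-zero systems. The condition goes back to Grothendieck
\cite{LC}, and its role in derived completion was worked out in \cite{AJL},
\cite{PSY} and \cite{Po1}. It holds for all ideals in noetherian rings, it
survives flat base change, and it holds for the ideal $(p, I)$ of a bounded prism
\cite{Ye2}. In \cite{Ye3}, Yekutieli carried several theorems on complete
complexes from noetherian rings to WPR ideals.

One noetherian theorem does not carry over. At a WPR ideal the completion of a
flat module, and even of $A$ itself, need not be flat \cite[Theorem 7.2]{Ye1}.
The substitute is {\em adic flatness}, also called {\em complete flatness}. This
is the notion of flatness used throughout prismatic theory \cite{BS}. It is
defined by a vanishing condition, and Yekutieli asks for a better description of
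it in \cite[Remark 3.8]{Ye3}. We show that adically flat objects come from flat
ones by completion, and we use this to remove the noetherian hypothesis from
theorems of Elkik.

Rings are commutative throughout, and $A$-ring means $A$-algebra. The main
results are stated below, and the background is reviewed in Section
\ref{sec:back}.

Put $A_k := A / \a^{k+1}$. For an $A$-module $M$ put $M_k := A_k \ot_A M$ and
$\wh{M} := \varprojlim M_k$. A {\em flat $\a$-adic system} of $A$-modules is an
inverse system $\{P_k\}_{k \in \N}$, in which $P_k$ is a flat $A_k$-module and
$A_k \ot_{A_{k+1}} P_{k+1} \to P_k$ is bijective. We call it {\em algebraizable}
if it is isomorphic to $\{F_k\}$ for some flat $A$-module $F$. The same
terminology is used for systems of $A$-rings; then $F$ has to be a flat $A$-ring.

\begin{thm} \label{thm:main}
Let $\a$ be a finitely generated ideal in a ring $A$. The following are
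equivalent:
\begin{itemize}
\item[(i)] The ideal $\a$ is weakly proregular.
\item[(ii)] For every flat $A$-ring $B$, every flat $\a B$-adic system of
$B$-modules is algebraizable.
\item[(iii)] For every flat $A$-ring $B$, every flat $\a B$-adic system of
$B$-rings is algebraizable.
\end{itemize}
\end{thm}

The existence half is Corollary \ref{cor:exist}, where the algebraization is
shown to be functorial. The converse is Theorem \ref{thm:converse}.

An $A$-module $P$ is {\em $\a$-adically flat} if $\opn{Tor}^A_i(N, P) = 0$ for
all $i > 0$ and all $\a$-torsion modules $N$.

\begin{cor}[Complete Govorov--Lazard Theorem] \label{cor:lazard}
Let $\a$ be a weakly proregular ideal in $A$. An $\a$-adically complete
$A$-module is $\a$-adically flat if and only if it is the completion of a direct
limit of finite rank free $A$-modules.
\end{cor}

If completion is replaced by derived completion in the sequential sense, no
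condition on the ideal is needed beyond finite generation.

\begin{thm} \label{thm:intro-der}
Let $\a = (a_1, \ldots, a_n)$ be a finitely generated ideal in a ring $A$.
\begin{enumerate}
\item A complex of $A$-modules is derived complete and $\a$-adically flat if and
only if it is the derived completion of a flat $A$-module.
\item For every $\a$-adically flat $A$-ring $C$ there is a flat $A$-ring $B$ with
a surjection $B \to C$, functorial in $C$, that induces an isomorphism of derived
completions. Each $B[a_l^{-1}]$ is a polynomial ring over $A[a_l^{-1}]$. If $C_0$
is faithfully flat over $A_0$, then $B$ is faithfully flat over $A$.
\end{enumerate}
\end{thm}

This combines Theorems \ref{thm:model} and \ref{thm:complex}. Thus every cover in
the completely flat topology is the completion of an fpqc cover. The same holds
in the presence of a $\delta$-structure.

\begin{thm} \label{thm:intro-prism}
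Let $(A, I) \to (C, I C)$ be a flat (resp.\ faithfully flat) map of prisms. Then
$C$ is the derived $(p, I)$-adic completion of a $\delta$-$A$-ring that is flat
(resp.\ faithfully flat) over $A$ in the ordinary sense.
\end{thm}

This is a special case of Theorem \ref{thm:delta}.

We turn to the application. An $A$-ring $D$ is {\em smooth away from $\a$} if it
is finitely presented and $D[a^{-1}]$ is smooth over $A$ for every $a \in \a$.

\begin{thm} \label{thm:intro-elkik}
Let $\a$ be a weakly proregular ideal in a ring $A$, and let $D$ be an $A$-ring
that is smooth away from $\a$.
\begin{enumerate}
\item Every $A$-ring homomorphism $D \to \wh{A}$ factors through a smooth
$A$-ring.
\end{enumerate}
Assume moreover that the pair $(A, \a)$ is henselian.
\begin{enumerate}
\item[(2)] For every $k$ there is $k' \geq k$ such that every $A$-ring
homomorphism $D \to A_k$ that lifts to $A_{k'}$ also lifts to $A$.
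\item[(3)] Every finitely presented $\wh{A}$-module that is locally free away
from $\a$ is induced from a finitely presented $A$-module that is locally free
away from $\a$.
\end{enumerate}
\end{thm}

These statements are proved in Section \ref{sec:approx}, as Theorems
\ref{thm:smooth}, \ref{thm:approx} and \ref{thm:bundles}. The classical method is
induction on the number of generators of $\a$. It cannot be used directly, since
weak proregularity does not pass to quotient rings. We first replace $\wh{A}$ by
a flat ring with the same completion. Flatness is stable under base change, and
so the induction goes through.

Our last result concerns complete rings.

\begin{thm} \label{thm:intro-counter}
There exist a $p$-adically complete ring $A$ and a flat $p$-adic system of
$A$-modules that is not algebraizable. Its limit is a flat $A$-contramodule that
is not a direct limit of finitely generated projective contramodules.
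\end{thm}

A more general statement is Theorem \ref{thm:counter}.

We close with a comparison to earlier work. For noetherian $A$ the limit of a
flat adic system is itself flat, and for WPR $\a$ it is adically flat; see
\cite{Ye1}. Positselski \cite{Po1} showed that weak proregularity is necessary
for the completions of free modules to be adically flat. This does not give the
converse in Theorem \ref{thm:main}, because free systems are always
algebraizable.

The Govorov--Lazard theorem \cite{La} was studied for contramodules in
\cite{PPT}. There it is obtained under noetherian assumptions, and disproved for
some topological rings without a countable base of neighborhoods of zero. For
rings with a countable base, \cite{Po2} proves that flat contramodules are direct
limits of countably presentable flat ones, and records the finitely generated
version as an open question. Theorem \ref{thm:intro-counter} answers it
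negatively.

Items (2) and (3) of Theorem \ref{thm:intro-elkik} are due to Elkik \cite{El}
when $A$ is noetherian. Non-noetherian versions for the complement of a principal
ideal are in \cite{El}, \cite[Section 5.4]{GR} and \cite{BC}. We know of no
earlier version for general WPR ideals.

Several of our tools are borrowed. Section \ref{sec:models} uses Quillen's small
object argument \cite{Qu}, in the spirit of \cite{ET}. Proposition
\ref{prop:slice} is a henselian form of the slicing criterion for ind-smoothness,
for which see Tang \cite{Ta} and the lifting and desingularization lemmas in the
proof of Popescu's theorem in \cite{SP}. We include a proof, and claim no novelty
for it. Deducing strong approximation by means of reduced products is the method
of \cite{BDLD}. The counting argument in Lemma \ref{lem:classes} is due to
Sierpi\'nski and Kuratowski \cite{Ku}; see \cite{Ao} and \cite{Ze} for related
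nonvanishing results over Boolean rings.

\section{Background Material on Completion and Flatness} \label{sec:back}

\begin{conv} \label{conv}
$A$ is a ring, and $\a$ is the ideal generated by a sequence
$\ba = (a_1, \ldots, a_n)$ with $n \geq 1$. Torsion means $\a$-power torsion.
Over an $A$-ring $B$, all adic notions refer to the ideal $\a B$.
\end{conv}

Let $K_j$ be the Koszul complex of $\ba^j := (a_1^j, \ldots, a_n^j)$. It lies in
degrees $[-n, 0]$, and its cohomology is killed by the ideal $(\ba^j)$. The ideal
$\a$ is WPR if the inverse system $\{\opn{H}^i(K_j)\}_{j \geq 1}$ is pro-zero for
every $i < 0$. This does not depend on the generators \cite{PSY}. The property
passes to flat $A$-rings and to $\wh{A}$, by
\cite[Lemma 7.1 and Theorem 0.8]{Ye3}.

Let $K^{\vee}_{\infty} = (A \to \bigoplus_l A[a_l^{-1}] \to \cdots)$ be the
augmented \v{C}ech complex, in degrees $[0, n]$. For every module $N$ the complex
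$K^{\vee}_{\infty} \ot_A N$ has torsion cohomology. The {\em derived completion}
of $M \in \Der(A)$ is
\[ \Delta(M) := \opn{RHom}_A(K^{\vee}_{\infty}, M) \cong
\opn{holim}_j \, (K_j \ot_A M) . \]
There is a morphism $\tau_M : M \to \Delta(M)$, compatible with the obvious
morphisms $M \to K_j \ot_A M$, and $K_1 \ot_A \tau_M$ is an isomorphism. We call
$M$ {\em derived complete} if $\tau_M$ is an isomorphism. See
\cite[Tag 091N]{SP}.

\begin{lem} \label{lem:trivial}
The following are equivalent for $M \in \Der(A)$:
\begin{itemize}
\item[(i)] $K_1 \ot_A M = 0$.
\item[(ii)] $A_0 \lot_A M = 0$.
\item[(iii)] $T \lot_A M = 0$ for every bounded complex $T$ with torsion
cohomology.
\item[(iv)] $\Delta(M) = 0$.
\end{itemize}
\end{lem}

\begin{proof}
The complex $A_0 \ot_A K_1$ is a direct sum of shifts of $A_0$, so (i) implies
(ii). To get (iii), pass from $A_0$ to all $A_0$-modules, and then use extensions
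and direct limits. Taking $T = K_j$ gives (iv). Finally, (iv) implies (i) because
$K_1 \ot_A \tau_M$ is an isomorphism.
\end{proof}

\begin{dfn}
A morphism in $\Der(A)$ is an {\em adic equivalence} if its cone satisfies the
conditions of Lemma \ref{lem:trivial}. A complex $M$ is {\em adically flat} if
$N \lot_A M$ has cohomology only in degree $0$, for every torsion module $N$.
\end{dfn}

By the same d\'evissage, $M$ is adically flat if and only if $A_0 \lot_A M$ is a
flat $A_0$-module placed in degree $0$. Adic flatness is stable under extensions
and invariant under adic equivalences, such as $\tau_M$. An adic equivalence of
modules $F \to P$ induces isomorphisms $F_k \cong P_k$.

\begin{thm}[{\cite[Theorems 2.8 and 6.9]{Ye1}}] \label{thm:limit}
Let $\{P_k\}$ be a flat adic system, with limit $P$. Then
$A_k \ot_A P \to P_k$ is bijective for every $k$. If $\a$ is WPR, then $P$ is
adically flat.
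\end{thm}

\begin{lem} \label{lem:range}
If $M$ is adically flat, then $\Delta(M)$ has cohomology only in degrees
$[-n, 0]$.
\end{lem}

\begin{proof}
This holds for each $K_j \ot_A M$. Moreover
$\opn{H}^0(K_j \ot_A M) = \opn{H}^0(A/(\ba^j) \lot_A M)$, and these modules have
surjective transition maps. Now use the Milnor sequence of the homotopy limit.
\end{proof}

\begin{lem} \label{lem:glue}
Let $M \in \Der(A)$ and $d \in \Z$. Suppose that $N \lot_A M \in \Der^{\geq d}(A)$
whenever $N$ is a torsion module or a module over some $A[a_l^{-1}]$. Then this
holds for every module $N$.

In particular, an adically flat module $F$ with all $F[a_l^{-1}]$ flat is itself
flat.
\end{lem}

\begin{proof}
The augmentation $K^{\vee}_{\infty} \ot_A N \to N$ is surjective. Its source has
torsion cohomology, in degrees $[0, n]$. Its kernel is a complex in degrees
$[1, n]$, whose terms are finite direct sums of modules over the rings
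$A[a_l^{-1}]$. After applying $(-) \lot_A M$, the source lies in $\Der^{\geq d}$
and the kernel lies in $\Der^{\geq d+1}$.
\end{proof}

\section{Flat Models of Modules, Rings and Prisms} \label{sec:models}

By Lemma \ref{lem:glue}, we have to make an object flat away from $\a$ without
changing its derived completion. The next proposition does this.

\begin{prop} \label{prop:factor}
Every homomorphism $D \to C$ of $A$-modules (resp.\ $A$-rings) has a functorial
factorization $D \to B \xrightarrow{\phi} C$ such that:
\begin{enumerate}
\item $\phi$ is a surjective adic equivalence.
\item Each $B[a_l^{-1}]$ is the direct sum of $D[a_l^{-1}]$ and a free
$A[a_l^{-1}]$-module (resp.\ a polynomial ring over $D[a_l^{-1}]$).
\end{enumerate}
\end{prop}

\begin{proof}
Step 1. Let $L_i$ be the term of $K_1$ in degree $-i$, and let
$Q_i := \opn{Coker}(L_{i+1} \to L_i)$. The differential induces homomorphisms of
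finitely presented modules
\[ \iota_i : Q_i \to L_{i-1}, \qquad 0 \leq i \leq n+1 . \]
The extreme cases are $\iota_0 : A_0 \to 0$ and $\iota_{n+1} : 0 \to A$.

Over a ring in which some $a_l$ is invertible, $K_1$ becomes isomorphic to the
Koszul complex of $(1, 0, \ldots, 0)$. So there each $\iota_i$ is a split
injection with free cokernel.

\step{Step 2.} Let $\Phi$ be the identity functor (resp.\ the symmetric algebra
functor). A {\em lifting problem} for a homomorphism $\phi : B \to C$ is a triple
$(i, z, y)$, where $z : Q_i \to B$ and $y : L_{i-1} \to C$ are $A$-linear and
$\phi \circ z = y \circ \iota_i$. A {\em solution} is a linear map
$\tilde{y} : L_{i-1} \to B$ with $\tilde{y} \circ \iota_i = z$ and
$\phi \circ \tilde{y} = y$.

Put $B^{(0)} := D$. Given $B^{(m)} \to C$, take the coproduct of the morphisms
$\Phi(\iota_i)$ over all its lifting problems, and let $B^{(m+1)}$ be the pushout
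along the maps $z$. The maps $y$ define $B^{(m+1)} \to C$. Put
$B := \varinjlim B^{(m)}$. This construction is functorial.

Localization commutes with the construction. By Step 1, after inverting $a_l$ each
stage just adjoins free generators. This proves (2).

\step{Step 3.} Since $Q_i$ is finitely presented, every lifting problem for
$\phi : B \to C$ comes from a finite stage, and so it has a solution. Taking
$i = n+1$ shows that $\phi$ is surjective.

Let $N := \opn{Ker}(\phi)$. A cocycle of degree $i$ in $\Hom_A(K_1, N)$ is a map
$z : Q_i \to N$. A solution of $(i, z, 0)$ exhibits it as a coboundary. So
$\Hom_A(K_1, N)$ is acyclic. By the self-duality of the Koszul complex,
$K_1 \ot_A N$ is acyclic. This proves (1).
\end{proof}

Taking $D = 0$ (resp.\ $D = A$), we obtain a functor $C \mapsto G(C) := B$, with a
natural surjective adic equivalence $G(C) \to C$.

\begin{thm} \label{thm:model}
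Let $C$ be an adically flat $A$-module or $A$-ring. Then $B := G(C)$ is flat over
$A$. In the case of rings, moreover:
\begin{enumerate}
\item If $C_0$ is faithfully flat over $A_0$, then $B$ is faithfully flat over
$A$.
\item If the cotangent complex $\mathrm{L}_{C_0/A_0}$ has Tor amplitude in
$[-d, 0]$, where $d \geq 0$, then so does $\mathrm{L}_{B/A}$.
\end{enumerate}
\end{thm}

\begin{proof}
The module $B$ is adically equivalent to $C$, so it is adically flat. Each
$B[a_l^{-1}]$ is free over $A[a_l^{-1}]$. Hence $B$ is flat by Lemma
\ref{lem:glue}.

We have $B_0 = C_0$, and the $B[a_l^{-1}]$ are polynomial rings. So in case (1)
the map $\opn{Spec} B \to \opn{Spec} A$ is surjective.

For (2), flatness gives $B_0 \lot_B \mathrm{L}_{B/A} \cong \mathrm{L}_{C_0/A_0}$.
This yields the bound for tensor products with $B_0$-modules, and hence with
torsion $B$-modules. Each $\mathrm{L}_{B/A}[a_l^{-1}]$ is a free module. Now apply
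Lemma \ref{lem:glue} over $B$.
\end{proof}

The case $d = 1$ shows that a quasi-syntomic cover is the completion of an fpqc
cover whose cotangent complex has Tor amplitude in $[-1, 0]$.

\begin{cor} \label{cor:exist}
Assume $\a$ is WPR. Then every flat adic system of $A$-modules (resp.\ $A$-rings)
is algebraizable, functorially. The category of these systems is the localization
of the category of flat $A$-modules (resp.\ flat $A$-rings) at the homomorphisms
that are bijective modulo $\a$.
\end{cor}

\begin{proof}
By Theorems \ref{thm:limit} and \ref{thm:model}, $G(\varprojlim P_k)$ is flat,
and its associated system is naturally isomorphic to $\{P_k\}$.

A homomorphism of flat modules that is bijective modulo $\a$ is an adic
equivalence. So the functor $F \mapsto \{F_k\}$ factors through the localization.
For flat $F$, both natural homomorphisms $F \leftarrow G(F) \to G(\wh{F})$ are
bijective modulo $\a$. Hence the two functors are quasi-inverse.
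\end{proof}

Weak proregularity passes to flat $A$-rings. We have therefore proved that (i)
implies (ii) and (iii) in Theorem \ref{thm:main}. Corollary \ref{cor:lazard}
follows as well, using Theorem \ref{thm:limit} and the classical Govorov--Lazard
theorem.

Next we treat complexes. The ideal is again arbitrary.

\begin{thm} \label{thm:complex}
Let $M \in \Der(A)$.
\begin{enumerate}
\item If $M$ is adically flat, with bounded cohomology lying in degrees $\leq 0$,
then there is an adic equivalence $F \to M$ from a flat module $F$.
\item $M$ is derived complete and adically flat if and only if
$M \cong \Delta(F)$ for a flat module $F$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{thm:model}, it is enough to find an adic equivalence
$P \to M$ from some module $P$.

The cone of $K^{\vee}_{\infty} \ot_A M \to M$ is a finite extension of complexes
on each of which some $a_l$ acts invertibly. So $\opn{RHom}_A(A_0, -)$ kills it.
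Adic flatness gives $K^{\vee}_{\infty} \ot_A M \in \Der^{\geq 0}(A)$. Therefore
$\opn{Ext}^m_A(A_0, M) = 0$ for $m < 0$.

Let $I$ be a minimal injective resolution of $M$. Thus $I$ is bounded below, and
the cocycles $\opn{Z}^m(I)$ are essential in $I^m$. We claim that
$\Hom_A(A_0, I^m) = 0$ for $m < 0$. Indeed, if this holds for $m - 1$, then
\[ \Hom_A(A_0, \opn{Z}^m(I)) = \opn{Ext}^m_A(A_0, M) = 0 , \]
and the claim for $m$ follows by essentiality. The cohomology modules of $K_1$ are
$A_0$-modules and $I^m$ is injective. So $\Hom_A(K_1, I^m)$ is acyclic for $m < 0$.

The subcomplex $(\cdots \to I^{-1} \to \opn{Z}^0(I))$ of $I$ represents $M$. It
contains $P := \opn{Z}^0(I)$, and the quotient is a bounded complex with terms
$I^m$, $m < 0$. So $P \to M$ is an adic equivalence.

\step{(2)} If $M$ is derived complete and adically flat, then item (1) applies by
Lemma \ref{lem:range}, and $\Delta(F) \cong \Delta(M) \cong M$. The converse holds
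because $\tau_F$ is an adic equivalence.
\end{proof}

We use $\delta$-rings and prisms as in \cite{BS}. A prism $(C, J)$ is derived
$(p, J)$-complete, and a map of prisms $(A, I) \to (C, IC)$ is called flat when
$C$ is $(p, I)$-adically flat over $A$. So the next theorem contains Theorem
\ref{thm:intro-prism}.

\begin{thm} \label{thm:delta}
Let $A$ be a $\delta$-ring with $p \in \a$, and let $C$ be an adically flat
$\delta$-$A$-ring. There is a flat $\delta$-$A$-ring $B$ with a surjective
$\delta$-homomorphism $B \to C$ that is an adic equivalence. If $C_0$ is
faithfully flat over $A_0$, then $B$ is faithfully flat over $A$.
\end{thm}

\begin{proof}
We may take $a_1 = p$. Colimits of $\delta$-$A$-rings are computed on underlying
rings, and free $\delta$-$A$-rings are polynomial $A$-rings
\cite[Remark 2.7 and Lemma 2.11]{BS}. The forgetful functor to $A$-modules has a
left adjoint $\Phi$, given by generators and relations. Run the proof of
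Proposition \ref{prop:factor} with this $\Phi$ and with $D = A$. Step 3 is
unchanged, so we get a surjective adic equivalence $B \to C$.

Let $\q$ be a prime of $A$ not containing $\a$. Put $\Sigma := \{p^m\}_{m \in \N}$
if $p \notin \q$, and $\Sigma := A \setminus \q$ if $p \in \q$. In both cases
$\Sigma$ avoids $\q$, contains some $a_l$, and is stable under the Frobenius lift
$x \mapsto x^p + p \delta(x)$. So $\Sigma^{-1} A$ is a $\delta$-$A$-ring
\cite[Lemma 2.15]{BS}, and base change to it commutes with $\Phi$ and with
colimits.

By Step 1 of that proof, $\Sigma^{-1} B$ is a free $\delta$-ring over
$\Sigma^{-1} A$. Hence $B_{\q}$ is a polynomial ring over $A_{\q}$. We conclude as
in Theorem \ref{thm:model}.
\end{proof}

\section{Approximation at Weakly Proregular Ideals} \label{sec:approx}

In this section we prove Theorem \ref{thm:intro-elkik}. An $A$-ring is {\em
ind-smooth} if it is a direct limit of smooth $A$-rings. We need three standard
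facts, valid over any ring $R$.
\begin{itemize}
\item[(a)] An $R$-ring $B$ is ind-smooth if and only if every homomorphism to $B$
from a finitely presented $R$-ring factors through a smooth one
\cite[Tag 07C3]{SP}. Ind-smoothness is stable under base change, direct limits and
ind-\'etale extensions.
\item[(b)] A smooth $R/I$-ring lifts to a smooth $R$-ring \cite[Tag 07M8]{SP}.
\item[(c)] Let $E$ be a smooth $R$-ring. An $R$-ring homomorphism $E \to R/I$
lifts to $E \to R'$, for some \'etale $R$-ring $R'$ with $R'/IR' = R/I$
\cite[Tag 07M7]{SP}. If $(R, I)$ is henselian, one can take $R' = R$.
\end{itemize}

\begin{thm} \label{thm:smooth}
Let $\a$ be WPR, and let $C$ be an adically complete $A$-ring such that each $C_k$
is ind-smooth over $A_k$. Then $C$ is the completion of an ind-smooth $A$-ring. If
$D$ is smooth away from $\a$, then every $A$-ring homomorphism $D \to C$ factors
through a smooth $A$-ring.
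\end{thm}

We first prove a proposition, which does not involve weak proregularity.

\begin{prop} \label{prop:slice}
Let $B$ be a flat $A$-ring such that $(B, \a B)$ is henselian. Assume that each
$B[a_l^{-1}]$ is ind-smooth over $A$, and each $B_k$ is ind-smooth over $A_k$.
Then $B$ is ind-smooth over $A$.
\end{prop}

\begin{proof}
Put $a := a_n$. We claim that $B/dB$ is ind-smooth over $A/dA$ for every power $d$
of $a$. For $n = 1$ this is assumed. For $n > 1$ it holds by induction, because
the hypotheses pass to $A/dA \to B/dB$ and the sequence $(a_1, \ldots, a_{n-1})$.

By a {\em chart} we mean a smooth $A$-ring $E$ with an $A$-ring homomorphism
$E \to B$, written $u \mapsto \bar{u}$. To {\em refine} a chart is to factor this
homomorphism through another chart.

\step{Step 1.} {\em If $u \in E$ and $\bar{u} = 0$, then after a refinement
$u \in dE$.}

The homomorphism $E/(d, u) \to B/dB$ factors through a smooth $A/dA$-ring. By (b)
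this ring is $E_1/dE_1$ with $E_1$ smooth over $A$. By (c) its map to $B/dB$ lifts
to $E_1 \to B$.

Write $E = A[x]/I$, with $x$ a finite list of variables. Lift the image of $x$ in
$E_1/dE_1$ to a list $x_1$ in $E_1$. Then $\bar{x} = \bar{x}_1 + dy$ for a list
$y$ in $B$. Let $E_2 := E_1[Y]$, with $\bar{Y} := y$. The homomorphism
$A[x] \to E_2$, $x \mapsto x_1 + dY$, is compatible with the maps to $B$, and it
sends $I$ into $dE_2$.

By (c) there is an \'etale $A[x]$-ring $R'$ with $R'/IR' = E$, and an $A$-ring
section $E \to R'$. Put $E' := R' \ot_{A[x]} E_2$. It is \'etale over $E_2$, and
it maps to $B$ via $R' \to E \to B$. So $E \to R' \to E'$ is a refinement. We have
$E'/dE' = E_2/dE_2$, and the map from $E$ to this ring factors through $E/(d, u)$.
Thus $u \in dE'$.

\step{Step 2.} {\em If $\bar{u} = 0$, then after a refinement $u = du'$ with
$\bar{u}' = 0$.}

By Step 1 we may write $u = du_1$. Since $d \bar{u}_1 = 0$ and $B$ is flat, we have
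$\bar{u}_1 = \sum c_i b_i$ with $c_i \in A$, $dc_i = 0$ and $b_i \in B$. Adjoin
variables $Y_i$ with $\bar{Y}_i := b_i$, and put $u' := u_1 - \sum c_i Y_i$.

\step{Step 3.} {\em If $\bar{u} = 0$ and $du = 0$, then after a refinement
$u = 0$.}

Since $E$ is flat, $u = \sum c_i u_i$ with $c_i \in A$ and $dc_i = 0$. Since $B$ is
flat, there are $c_{ij} \in A$ and $b_j \in B$ with
$\bar{u}_i = \sum_j c_{ij} b_j$ and $\sum_i c_i c_{ij} = 0$. Adjoin variables $Y_j$
with $\bar{Y}_j := b_j$, and replace $u_i$ by $u_i - \sum_j c_{ij} Y_j$. Now
$\bar{u}_i = 0$. By Step 1 we can make all the $u_i$ divisible by $d$, and then
$u = 0$.

\step{Step 4.} Let $D \to B$ be given, with $D$ finitely presented. We must factor
it through a chart.

The map $D[a^{-1}] \to B[a^{-1}]$ factors through a smooth $A$-ring
$D[a^{-1}][y]/(h)$. After multiplying the variables $y$ by a power of $a$, their
images come from elements of $B$. After multiplying the relations $h$ by a power of
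$a$, they come from polynomials over $D$ that vanish at these elements. Replacing
$D$ by $D[y]/(h)$, we may assume that $D[a^{-1}]$ is smooth.

Write $D = A[x]/I$, where $I$ is generated by the entries of a column $f$ of length
$r$. Let $J$ be the Jacobian matrix of $f$. The surjection $A[x]/I^2 \to D$ has a
section after inverting $a$, of the form $x \mapsto x - W'f$ for a matrix $W'$.
Apply Taylor's formula and clear denominators. We get a power $b$ of $a$, and a
matrix $W$ over $A[x]$, such that $\Pi := JW$ satisfies
\[ \Pi f \equiv bf \pmod{I^2}, \qquad \Pi^2 \equiv b \Pi \pmod{I} . \]
The second congruence follows from the first by differentiating and multiplying on
the right by $W$.

Let $v$ be a column of $r$ new variables, and put
$H(x, v) := bf + (b - \Pi)v$. The two congruences give
\begin{equation} \label{eqn:Xi}
\Pi H = (b^2 + \Xi) f ,
\end{equation}
where $\Xi$ is a matrix over $A[x, v]$ with entries in the ideal $(f, v)$.

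\step{Step 5.} Apply Step 2 to the chart $A[x] \to B$ and the entries of $f$. We
obtain a chart $E$ in which the image $x_0$ of $x$ satisfies
$f(x_0) = a^2 b^3 g$, with $\bar{g} = 0$. Let $T$ be a column of $r$ variables, and
put
\[ X := x_0 + ab^2 \, W(x_0) T, \qquad V := ab^3 \, T . \]
In the Taylor expansion of $H(X, V)$ the terms $\pm ab^3 \Pi(x_0) T$ cancel. This
leaves
\[ H(X, V) = ab^4 \bigl( T + ag + ab \, \Theta(T) \bigr) , \]
where $\Theta$ is a column of polynomials over $E$ with $\Theta(0) = 0$.

Let $E'$ be the ring $E[T]/(T + ag + ab\,\Theta(T))$, localized at the Jacobian
determinant of these $r$ equations. It is \'etale over $E$. Elements congruent to
$1$ modulo $a$ are units in $B$, so $T \mapsto 0$ makes $E'$ a chart.

In $E'$ we have $H(X, V) = 0$, and the entries of $f(X)$ and $V$ are divisible by
$ab^2$. So (\ref{eqn:Xi}) gives $b^2 (1 + a \Xi') f(X) = 0$ for a matrix $\Xi'$ over
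$E'$. After inverting $\det(1 + a\Xi')$ we get $b^2 f(X) = 0$.

Now $\bar{X} = \bar{x}_0$, so $f(X)$ maps to zero in $B$. By Step 3, $f(X) = 0$ in
some refinement $E''$. Then $x \mapsto X$ defines the required factorization
$D \to E'' \to B$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{thm:smooth}}]
By Theorem \ref{thm:limit}, $C$ is adically flat. Let $D \to B \to C$ be the
factorization of Proposition \ref{prop:factor}. Then $B_k = C_k$. Each
$B[a_l^{-1}]$ is a polynomial ring over a smooth $A$-ring, so it is ind-smooth. By
Lemma \ref{lem:glue}, $B$ is flat over $A$.

Let $B^{\mathrm{h}}$ be the henselization of $B$ along $\a B$. It is ind-\'etale
over $B$, and $(B^{\mathrm{h}})_k = B_k$. By Proposition \ref{prop:slice} it is
ind-smooth over $A$. Since $C$ is complete, $B \to C$ factors through
$B^{\mathrm{h}}$, and $D \to B^{\mathrm{h}}$ factors through a smooth ring by (a).
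Taking $D = A$ gives the first assertion.
\end{proof}

The next theorem is Theorem \ref{thm:intro-elkik}(2) with parameters. Take $R = A$
to recover that statement.

\begin{thm} \label{thm:approx}
Let $(A, \a)$ be henselian, with $\a$ WPR. Let $R$ be an $A$-ring, and let $D$ be an
$R$-ring that is smooth away from $\a R$. For every $k$ there is $k' \geq k$ with
this property: for every $A$-ring homomorphism $R \to A$, every $R$-ring
homomorphism $D \to A_k$ that lifts to $A_{k'}$ also lifts to $A$.
\end{thm}

\begin{proof}
Suppose this fails for $k$. Then for each $\nu \geq k$ there are $y_{\nu} : R \to A$
and $x_{\nu} : D \to A_{\nu}$ over $y_{\nu}$, such that the reduction of $x_{\nu}$ to
$A_k$ has no lift $D \to A$ over $y_{\nu}$.

For a module $M$ let
$M^* := \bigl( \prod_{\nu \geq k} M \bigr) / \bigl( \bigoplus_{\nu \geq k} M \bigr)$.
This functor is exact. Hence $(A^*)_m = (A_m)^*$ and
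$\opn{H}^i(K_j \ot_A A^*) = \opn{H}^i(K_j)^*$. So the ideal $\a A^*$ is WPR. The
pair $(A^*, \a A^*)$ is henselian, being a quotient of a product of henselian pairs.

The $y_{\nu}$ define $R \to A^*$. The $A^*$-ring $D' := A^* \ot_R D$ is smooth away
from $\a A^*$. The $x_{\nu}$ define compatible homomorphisms $D' \to (A_m)^*$ for all
$m$, and so a homomorphism from $D'$ to the completion of $A^*$. By Theorem
\ref{thm:smooth}, it factors through a smooth $A^*$-ring $E$. By (c), the map
$E \to (A_k)^*$ lifts to $E \to A^*$.

We have obtained an $R$-ring homomorphism $D \to A^*$ lifting $D \to (A_k)^*$. Since
$D$ is finitely presented over $R$, it yields lifts $D \to A$ over $y_{\nu}$ for all
large $\nu$. This is a contradiction.
\end{proof}

\begin{rem}
Elkik's theorem is usually stated with a Jacobian condition on the approximate
solution. That form follows. Let $D$ be any finitely presented $A$-ring, let
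$g_1, \ldots, g_m \in D$ be such that the $D[g_i^{-1}]$ are smooth, and fix
$h \in \N$. The ring
\[ D[z_{li}] \, / \, \bigl( a_l^h - \textstyle\sum_i z_{li} \, g_i \bigr)_{1 \leq l \leq n} \]
is smooth away from $\a$. So the theorem applies to all homomorphisms
$D \to A_{k'}$ under which the $g_i$ generate an ideal containing $\a^h A_{k'}$.
Unlike the noetherian proof, ours gives no estimate for $k'$.
\end{rem}

\begin{thm} \label{thm:bundles}
Let $(A, \a)$ be henselian, with $\a$ WPR. Let $M$ be a finitely presented
$\wh{A}$-module such that each $M[a_l^{-1}]$ is projective over $\wh{A}[a_l^{-1}]$.
Then $M \cong \wh{A} \ot_A M'$ for a finitely presented $A$-module $M'$ such that
each $M'[a_l^{-1}]$ is projective over $A[a_l^{-1}]$.
\end{thm}

\begin{proof}
Call a matrix $F$ {\em split} if its cokernel is projective, or equivalently if
$FWF = F$ for some matrix $W$. Write $M = \opn{Coker}(F)$. Clearing denominators, we
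find $h$ and matrices $W_l$ over $\wh{A}$ with
\begin{equation} \label{eqn:split}
F W_l F = a_l^h F, \qquad 1 \leq l \leq n .
\end{equation}

Let $D$ be the finitely presented $A$-ring that classifies the solutions
$(F, W_1, \ldots, W_n)$ of (\ref{eqn:split}). It is smooth away from $\a$, by the
infinitesimal criterion. Indeed, if some $a_l$ is a unit then $F$ is split. Split
matrices lift to split matrices along nilpotent thickenings. For split $F$, the
linear map $W \mapsto FWF$ is a split surjection onto a direct summand containing
$F$. So the $W_l$ lift too.

If $F$ and $F'$ are split matrices of the same size, then the linear map
$(g, g') \mapsto gF' - Fg'$ has the projective cokernel
$\Hom(\opn{Ker} F', \opn{Coker} F)$. So the equation $gF' = Fg'$ defines a ring that
is smooth away from $\a$ over the parameter ring $R := \wh{A} \ot_A D \ot_A D$. The
ideal $\a \wh{A}$ is WPR. Apply Theorem \ref{thm:approx} over $\wh{A}$ to this
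equation, with $k = 0$, to get a number $k'$.

By Theorem \ref{thm:approx} over $A$, there is a solution $(F', W'_l)$ of
(\ref{eqn:split}) in $A$ with $F' \equiv F$ modulo $\a^{k'+1}$. The identity
matrices solve $gF' = Fg'$ modulo $\a^{k'+1}$. So there is an exact solution over
$\wh{A}$ with $g \equiv 1$ and $g' \equiv 1$ modulo $\a$. These matrices are
invertible, and we take $M' := \opn{Coker}(F')$.
\end{proof}

\section{Weak Proregularity is Necessary} \label{sec:converse}

Here we finish the proof of Theorem \ref{thm:main}.

\begin{thm} \label{thm:converse}
Suppose $\a$ is not weakly proregular. Then there is a flat $A$-ring $B$ that has a
non-algebraizable flat adic system of modules, and a non-algebraizable flat adic
system of rings.
\end{thm}

The base change cannot be omitted. For the square-zero extension
$A = \Z \oplus \mathbb{Q}_p/\Z_p$ the ideal $(p)$ is not WPR. Yet all flat adic
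systems of $A$-modules are free, because $A_k = \Z/(p^{k+1})$.

The proof turns a family of Koszul classes into an extension of flat modules, which
splits modulo every power of $\a$ but not after derived completion. For this we need
flat modules with nonzero higher Ext groups.

Let $m \geq 2$, and let $S_1, \ldots, S_m$ be infinite sets of strictly increasing
cardinalities. Let $R_t$ be the ring of functions $S_t \to \Z$ that are constant
outside a finite set, and let $J_t$ be the ideal of finitely supported functions.
For $s \in S_t$ let $e_s \in J_t$ be its characteristic function. The $R_t$-module
$J_t = \bigoplus_s R_t e_s$ is projective. The quotient $R_t/J_t = \Z$ is a
localization of $R_t$, so it is flat.

With tensor products over $\Z$, define the flat $A$-ring
$A' := A \ot R_1 \ot \cdots \ot R_m$, and the flat $A'$-modules
\[ U := A \ot (R_1/J_1) \ot \cdots \ot (R_m/J_m), \qquad
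Z := A \ot J_1 \ot \cdots \ot J_m . \]
Let $Y$ and $Y^+$ be obtained from $U$ by replacing the last factor with $J_m$ and
$R_m$ respectively. The exact sequence of flat modules $0 \to Y \to Y^+ \to U \to 0$
gives $\eta : U \to Y[1]$ in $\Der(A')$.

Put $S := S_1 \times \cdots \times S_m$. A {\em $t$-line} in $S$ is a subset obtained
by fixing all coordinates except the $t$-th.

\begin{lem} \label{lem:classes}
To each $A$-module $N$ and each function $f : S \to N$ one can attach a morphism
$[f] : Y \to (N \ot_A Z)[m-1]$ in $\Der(A')$, additive in $f$ and natural in $N$,
such that:
\begin{enumerate}
\item If $f$ has finite support on every $1$-line, then $[f] = 0$.
\item If $f$ is nowhere zero, then $[f][1] \circ \eta \neq 0$.
\end{enumerate}
Moreover, $\Hom_{A'}(Y, N \ot_A Z) = 0$.
\end{lem}

\begin{proof}
The tensor product of $A$ with the $m$ complexes $(J_t \to R_t)$ is a projective
resolution $C$ of $U$. Replacing the last factor by $J_m$ gives a projective
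resolution $C'$ of $Y$. The projection $C \to C'[1]$ represents $\pm \eta$. The
lowest term of both resolutions is $Z$. The next term is $\bigoplus_t Z^{(t)}$, where
$Z^{(t)}$ is $Z$ with $J_t$ replaced by $R_t$. Here $t \leq m$ for $C$, and $t < m$
for $C'$.

The module $N \ot_A Z$ consists of the finitely supported functions $S \to N$.
Decompose $Z$ and $Z^{(t)}$ by the idempotents of points and of $t$-lines. We see
that homomorphisms $Z \to N \ot_A Z$ correspond to arbitrary functions $f : S \to N$.
Such a homomorphism extends to $Z^{(t)}$ if and only if $f$ has finite support on
every $t$-line. This defines $[f]$ and proves (1).

If $[f][1] \circ \eta = 0$, then $f = f_1 + \cdots + f_m$, where $f_t$ has finite
support on every $t$-line. The support of $f_m$ has smaller cardinality than $S_m$.
So we can fix the last coordinate in such a way that $f_m$ vanishes identically.
Repeating this for $f_{m-1}, \ldots, f_1$, we find a zero of $f$. This proves (2).

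Finally, $J_1$ kills $Y$, but it kills no nonzero element of $N \ot_A Z$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{thm:converse}}]
Step 1. Let $i \geq 1$ be minimal such that $\{\opn{H}^{-i}(K_h)\}_h$ is not
pro-zero. There is an index $j$, and for each $h \geq j$ a cocycle
$c_h \in \opn{Z}^{-i}(K_h)$ with nonzero image in $N := \opn{H}^{-i}(K_j)$. Use the
constructions above with $m := i + 2$ and $S_1 := \{h \in \N \mid h \geq j\}$.

For $s = (s_1, \ldots, s_m)$ let $f(s) \in N$ be the image of $c_{s_1}$, and put
$\omega := [f]$. By Lemma \ref{lem:classes}(2),
\begin{equation} \label{eqn:nonzero}
\omega[1] \circ \eta \neq 0 .
\end{equation}

For $h \geq j$ define $f_h : S \to \opn{Z}^{-i}(K_h)$ as follows: $f_h(s)$ is the
image of $c_{s_1}$ if $s_1 \geq h$, and it is zero otherwise. Let $T_h$ be the smart
truncation of $K_h$ in degrees $\leq -1$. Composing $[f_h]$ with the inclusion
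$\opn{Z}^{-i}(K_h)[i] \to T_h$ gives
\[ \gamma_h : Y \to (T_h \ot_A Z)[1] . \]
The image of $f_{h+1}$ differs from $f_h$ only where $s_1 = h$. So by Lemma
\ref{lem:classes}(1), the $\gamma_h$ are compatible with the transition maps. Hence
there is a morphism $\epsilon : Y \to \Delta(Z)[1]$ whose projection to each
$(K_h \ot_A Z)[1]$ is the morphism induced by $\gamma_h$.

\step{Step 2.} Choose a distinguished triangle
$\Delta(Z) \to M' \xrightarrow{q'} Y \xrightarrow{\epsilon} \Delta(Z)[1]$
in $\Der(A')$, and compare it with the triangle
\[ K_h \ot_A Z \to Z/(\ba^h)Z \xrightarrow{\partial_h} (T_h \ot_A Z)[1]
\to (K_h \ot_A Z)[1] . \]
We get $\rho'_h : M' \to Z/(\ba^h)Z$ such that
$\partial_h \circ \rho'_h = \pm \gamma_h \circ q'$, and such that the composite
$Z \to \Delta(Z) \to M' \to Z/(\ba^h)Z$ is the canonical surjection.

The complex $M'$ is adically flat over $A'$. By Lemma \ref{lem:range} its cohomology
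lies in degrees $[-n, 0]$. Theorem \ref{thm:complex}(1) gives an adic equivalence
$M \to M'$ from a flat $A'$-module. Let $q$ and $\rho_h$ be the homomorphisms on $M$
induced by $q'$ and $\rho'_h$.

For every $k$ there is an exact sequence $0 \to Z_k \to M_k \to Y_k \to 0$. It is
split by $\rho_h$ for large $h$. The section $\sigma_k : Y_k \to M_k$ is unique, by
the last assertion of Lemma \ref{lem:classes}. So the $\sigma_k$ are compatible.

\step{Step 3.} Recall that a composite of $d$ morphisms in $\Der(A)$ vanishes if each
is zero on cohomology, and all the complexes have cohomology in the same $d$
consecutive degrees. By the minimality of $i$, we can therefore fix $h \geq j$ such
that $T_h \to T_j$ becomes zero in the truncation of $T_j$ in degrees $[1-i, -1]$.
Then it factors through the truncation in degrees $\leq -i$. This yields a morphism
$\beta : T_h \to N[i]$ that induces the transition map on $\opn{H}^{-i}$.

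By Lemma \ref{lem:classes}(1), $(\beta \ot_A Z)[1] \circ \gamma_h = \omega$. From now
on a bar over a module denotes reduction modulo $(\ba^h)$. Put $\rho := \rho_h$. We
obtain a morphism $\theta : \bar{Z} \to (N \ot_A Z)[i+1]$ in $\Der(A')$ with
\begin{equation} \label{eqn:key}
\theta \circ \rho = \omega \circ q .
\end{equation}
Let $\bar{\sigma} : \bar{Y} \to \bar{M}$ be induced by $\sigma_k$ for large $k$. Then
$\bar{q} \circ \bar{\sigma} = \opn{id}$. Also $\bar{\rho} \circ \bar{\sigma} = 0$,
since $\Hom_{A'}(Y, \bar{Z}) = 0$.

\step{Step 4.} Let $B := A' \oplus M$ be the ring in which $M$ is an ideal of square
zero. It is flat over $A$. The map $\sigma_k$ induces a $B_k$-linear map
$B_k \ot_{A'} Y \to B_k$. Let $P_k$ be the pushout of
$B_k \ot_{A'} Y \to B_k \ot_{A'} Y^+$ along it. The exact sequences
\[ 0 \to B_k \to P_k \to B_k \ot_{A'} U \to 0 \]
show that $\{P_k\}$ is a flat adic system of $B$-modules.

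Suppose it is algebraized by a flat $B$-module $L$. Then $X := L/ML$ is flat over
$A'$. There is an exact sequence of $A'$-modules
\[ 0 \to M \ot_{A'} X \to L \to X \to 0 , \]
with class $\xi : X \to (M \ot_{A'} X)[1]$.

Its reduction $\bar{\xi}$, a morphism in $\Der(\bar{A}')$, can be read off from
$\bar{L} \cong \bar{P}$. We have $\bar{X} = \bar{A}' \oplus \bar{U}$, and $\bar{\xi}$
vanishes on the free summand $\bar{A}'$. The pushout map $\bar{Y}^+ \to \bar{P}$ sends
$y \in \bar{Y}$ to $\bar{\sigma}(y) \ot 1$, where $1 \in \bar{A}' \subseteq \bar{X}$.
So on $\bar{U}$ the class $\bar{\xi}$ is the composite
\[ \bar{U} \xrightarrow{\bar{\eta}} \bar{Y}[1] \xrightarrow{\bar{\sigma}[1]}
\bar{M}[1] \xrightarrow{(-) \ot 1} (\bar{M} \ot_{\bar{A}'} \bar{X})[1] . \]

Let $W$ be an $\bar{A}'$-module. Let $\alpha : M \to W[d]$ be a morphism in
$\Der(A')$, with adjoint $\bar{\alpha} : \bar{M} \to W[d]$ in $\Der(\bar{A}')$. The
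adjoint of $(\alpha \ot X)[1] \circ \xi$ is
$(\bar{\alpha} \ot \bar{X})[1] \circ \bar{\xi}$. Since $W \to W \ot \bar{X}$ is a split
injection, we get
\begin{equation} \label{eqn:test}
(\alpha \ot X)[1] \circ \xi = 0 \quad \Longleftrightarrow \quad
(\bar{\alpha} \circ \bar{\sigma})[1] \circ \bar{\eta} = 0 .
\end{equation}

For $\alpha = \rho$ the right side holds, so $(\rho \ot X)[1] \circ \xi = 0$. By
(\ref{eqn:key}) the left side then holds for $\alpha = \omega \circ q$. Note that
$N \ot_A Z$ is an $\bar{A}'$-module, so (\ref{eqn:test}) applies to this $\alpha$, and
it gives $\bar{\omega}[1] \circ \bar{\eta} = 0$. By adjunction this contradicts
(\ref{eqn:nonzero}). So $\{P_k\}$ is not algebraizable.

\step{Step 5.} Consider the flat adic system of square-zero extensions
$\{B_k \oplus P_k\}$. Suppose it is algebraized by a flat $B$-ring $E$. Then it is
also algebraized by $E' := E \times \prod_l B[a_l^{-1}]$, which is faithfully flat
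over $B$. Hence $E'/B$ is a flat $B$-module, and it algebraizes $\{P_k\}$. This
contradicts Step 4.
\end{proof}

\section{A Counterexample over a Complete Ring} \label{sec:counter}

The ring $B$ of Theorem \ref{thm:converse} need not be complete, and its completion
could have a weakly proregular ideal. So the question about contramodules requires a
separate construction.

Let $S_1$ and $S_2$ be sets with $\aleph_0 < |S_1| < |S_2|$, and let $R_1, R_2$ and
$J_1, J_2$ be as in Section \ref{sec:converse}.

\begin{thm} \label{thm:counter}
Let $D$ be a $t$-adically complete ring whose $t$-power torsion is unbounded, such as
$D = \prod_{r \geq 1} \Z/(p^r)$ with $t = p$. Let $A$ be the $t$-adic completion of
$D \ot R_1 \ot R_2$, and let $\a := (t)$. Then there is a flat adic system of
$A$-modules that is not algebraizable.
\end{thm}

\begin{proof}
Step 1. For each $r \geq 1$ choose a nonzero $d_r \in t^r D$ with $t d_r = 0$. Let $V$
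be the $D$-module of sequences in $D$ that tend to zero. Each $V_k$ is free over $D_k$.
The element $w := (d_r)_{r \geq 1}$ of $V$ has infinite support, and $tw = 0$. If
$c \in D$ is killed by $t$, then $cw = 0$, and $cv$ has finite support for every
$v \in V$.

Let $P_k$ be the set of triples $(x, y, z)$, with $x \in D_k$, $y : S_1 \to D_k$ and
$z : S_1 \times S_2 \to V_k$, such that
\[ y(s) = tx \qquad \text{and} \qquad z(s, s') = y(s) w \]
for all but finitely many $s$, respectively all but finitely many pairs $(s, s')$.

An element $g$ of $A_k = D_k \ot R_1 \ot R_2$ is a function on
$(S_1 \cup \{\infty\}) \times (S_2 \cup \{\infty\})$. Let it act on $x$, $y(s)$ and
$z(s, s')$ by $g(\infty, \infty)$, $g(s, \infty)$ and $g(s, s')$ respectively. This
preserves $P_k$, because $y(s)w = txw = 0$ for all but finitely many $s$.

The submodules $\{x = 0,\, y = 0\} \subseteq \{x = 0\} \subseteq P_k$ have the
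successive quotients
\[ V_k \ot J_1 \ot J_2, \qquad D_k \ot J_1 \ot (R_2/J_2), \qquad
D_k \ot (R_1/J_1) \ot (R_2/J_2) . \]
These form flat adic systems. Hence so do the $P_k$.

An element of $P := \varprojlim P_k$ is a triple $(x, y, z)$ with values in $D$ and
$V$. It satisfies $z(s, s') = y(s)w$ outside a countable set of pairs.

\step{Step 2.} Suppose $L$ is a flat $A$-module with a homomorphism $L \to P$ that
induces $L_k \cong P_k$. Choose $u \in L$ whose image in $P_1$ is the triple
$(1, t, 0)$. Its image in $P_0$ is $(1, 0, 0)$, which is killed by $e_s$ and $e_{s'}$
for all $s \in S_1$ and $s' \in S_2$. So
\[ e_s u = t u_s \qquad \text{and} \qquad e_{s'} u = t u_{s'} \]
for some $u_s \in e_s L$ and $u_{s'} \in e_{s'} L$.

Let $(x_s, y_s, z_s)$ be the image of $u_s$ in $P$. Then $t y_s(s) \equiv t$ modulo
$t^2 D$. So $y_s(s) = 1 + tb + c$ with $b, c \in D$ and $tc = 0$, and therefore
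$y_s(s) w = w$. Thus for each $s$ we have $z_s(s, s') = w$ for all but countably many
$s'$.

The image of $u_{s'}$ has the form $(0, 0, z_{s'})$. Thus for each $s'$ we have
$z_{s'}(s, s') = 0$ for all but countably many $s$.

Since $|S_2| > |S_1|$, there is $s'$ with $z_s(s, s') = w$ for all $s$. Since $S_1$ is
uncountable, there is then $s$ with $z_{s'}(s, s') = 0$. The element
$v := e_s e_{s'} (u_s - u_{s'})$ is killed by $t$, and its $z$-coordinate at $(s, s')$
is $w$.

But $e_s e_{s'} L$ is a flat module over $e_s e_{s'} A \cong D$. So $v$ is a finite sum
$\sum c_{\nu} v_{\nu}$, with $v_{\nu} \in e_s e_{s'} L$ and with $c_{\nu} \in D$ killed
by $t$. It follows that $w$ has finite support, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{thm:intro-counter}}]
Take $t = p$ above. The ring $A$ is complete and separated, with a countable base of
open ideals. The complete module $P$ is an $A$-contramodule whose reductions are the
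flat modules $P_k$. So it is a flat contramodule in the sense of \cite{Po2}.

Suppose $P$ is the direct limit, in the category of contramodules, of finitely
generated projective objects. These are finitely generated projective $A$-modules. Let
$L$ be the direct limit of the same diagram in the category of $A$-modules. Reduction
modulo an open ideal is a left adjoint on both categories, so
$\{L_k\} \cong \{P_k\}$. As $L$ is flat, this contradicts Theorem \ref{thm:counter}.
\end{proof}

\end{document}
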